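\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Xc}{\mathring X}
\newcommand{\Yc}{\mathring Y}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\CFl}{\mathrm{CFl}}
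\newcommand{\QFl}{\mathrm{QFl}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NSym}{\mathrm{NSym}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Clust}{Clust}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ev}{ev}

\title{The Coxeter Partial Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the quasisymmetric Grassmannian of Bergeron, Gagnon, Spink and Tewari to every flag variety $G/P$ and every Coxeter element. The resulting toric complex is paved by affine cells indexed by clusters, and is cut out by monomials of degree at most two in the Pl\"ucker coordinates. Its integral cohomology ring is the common kernel of the noncrossing divided differences for the reflections of $W_P$. The proofs are uniform in the Lie type. For the maximal orthogonal and Lagrangian Grassmannians we present this ring by quasisymmetric functions. In $\OG(n;2n+1)$ it is the ring of all quasisymmetric functions truncated above degree $n$, and the fundamental basis is dual to the cells.
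\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a partial flag variety can be read off from that of the complete one. Let $G$ be a connected complex reductive group with maximal torus, Borel and parabolic subgroups $T\subset B\subseteq P$, and let $W_P\subseteq W$ be the Weyl groups of $P$ and $G$. By Bernstein--Gelfand--Gelfand \cite{BGG}, pullback along $\pi\colon G/B\to G/P$ gives
\begin{equation}\label{eq:BGG}
H^\bullet(G/P)\cong\{f\in H^\bullet(G/B)\mid \partial_\tau f=0\text{ for every reflection }\tau\in W_P\},
\end{equation}
where $\partial_\tau$ is the divided difference. For the Grassmannian $\Gr(k;n)$ this leads to symmetric polynomials and their Schur basis. For the maximal orthogonal and Lagrangian Grassmannians the Schubert classes are given by Schur $P$- and $Q$-functions \cite{Pra}.

Bergeron, Gagnon, Spink and Tewari found a quasisymmetric version of the Grassmannian case. They projected the quasisymmetric flag variety $\QFl_n$ of \cite{QFl} to a toric complex $\QGr(k;n)\subset\Gr(k;n)$, and their main theorem \cite{QGr} is
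\begin{equation}\label{eq:source}
H^\bullet(\QGr(k;n))\cong\frac{\QSym_k}{\langle F_\alpha\mid\alpha\notin\mathrm{Comp}_{k,n}\rangle}\cong\frac{\QSym_k\otimes\QSym_{n-k}}{\langle f-f(0)\mid f\in\QSym_n\rangle}.
\end{equation}
Here $\QSym_k$ is the ring of quasisymmetric polynomials in $k$ variables, the $F_\alpha$ form its fundamental basis, and $\mathrm{Comp}_{k,n}$ consists of the compositions whose ribbons fit in a $k\times(n-k)$ box.

The goal of this paper is to carry this theory to every $G/P$. In \cite{CFl} the same authors attached to each Coxeter element $c\in W$ a \emph{Coxeter flag variety} $\CFl_c\subseteq G/B$, of which $\QFl_n$ is an example. Its $T$-fixed points form the lattice $\NC$ of noncrossing partitions. Each $u\in\NC$ indexes a cell, a dual cohomology class $\xi_u$, and a cluster whose set of positive roots is written $\Clust^+(u)$.

\begin{defn}
The \emph{Coxeter partial flag variety} is $\CFl_c^P\coloneqq\pi(\CFl_c)\subseteq G/P$.
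\end{defn}

The group $W_P$ does not preserve $\NC$, so we cannot take invariants. However, the localization formula for $\partial_\tau$ still makes sense on the interval $[1,c\tau]$ of $\NC$. It defines a \emph{noncrossing divided difference} from $H^\bullet(\CFl_c)$ to the graph cohomology ring of that interval (Section~\ref{sec:dd}). Write $\Phi_P$ for the root system of $W_P$. Cohomology has integer coefficients unless stated otherwise.

\begin{maintheorem}[Proposition~\ref{prop:GKM} and Theorem~\ref{thm:kernel}]\label{main:A}
For every $G$, $P$ and $c$, pullback along $\pi$ gives
\[
H^\bullet(\CFl_c^P)\cong\{f\in H^\bullet(\CFl_c)\mid\partial_\tau f=0\text{ for every reflection }\tau\in W_P\}.
\]
This ring has the $\ZZ$-basis $\{\xi_u\mid\Clust^+(u)\cap\Phi_P=\varnothing\}$, which is Kronecker dual to the cells of an affine paving of $\CFl_c^P$. Both statements also hold $T$-equivariantly, over $H_T^\bullet(pt)$.
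\end{maintheorem}

For $\QGr(k;n)$ this is the basis of the $F_\alpha$ in \eqref{eq:source}. For $G=\GL_n$ and arbitrary $P$ and $c$, Corollary~\ref{cor:typeA} restates the theorem in terms of polynomials.

Our operators extend the quasisymmetric divided differences of Nadeau--Spink--Tewari \cite{NST}, which are the case of $\QFl_n$ and simple $\tau$. Composites of divided differences along type A clusters were studied by Spink--Tewari \cite{ST}. The proof of Theorem~\ref{main:A} borrows from Josuat-Verg\`es--Nadeau \cite{JVN}, and from the work of Y.~Zhang discussed there, the link between reflection factorizations, cluster cones and the homology of $\NC$.

\subsection{Presentations by quasisymmetric functions}

Both presentations in \eqref{eq:source} express every class as a polynomial in Chern roots. This is impossible already in type $\mathrm B_2$ (Remark~\ref{rem:B2}). Nevertheless the first presentation has a close analogue for each maximal isotropic Grassmannian. Let $\QSym$ be the ring of quasisymmetric functions in infinitely many variables, let $\QSym^+$ be its positive degree part, and put
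\[
\cD\coloneqq\{f\in\QSym\mid f(x_1,\dots,x_m,y,-y)=f(x_1,\dots,x_m)\text{ for all }m\ge0\}.
\]
This subring contains the Schur $P$-functions $P_\nu$. For a graded ring $R$, let $R_{\le n}$ be its quotient by all homogeneous elements of degree greater than $n$.

\begin{maintheorem}[Section~\ref{sec:iso}]\label{main:B}
For $n\ge2$ and every Coxeter element $c$,
\[
H^\bullet(\CFl_c^P)\cong
\begin{cases}
\QSym_{\le n}&\text{if }G/P=\OG(n;2n+1),\\
(\ZZ\oplus2\,\QSym^+)_{\le n}&\text{if }G/P=\LG(n;2n),\\
\cD_{\le n+1}/\langle P_{n+1}\rangle&\text{if }G/P=\OG(n+1;2n+2).
\end{cases}
\]
The Schubert class of a strict partition $\nu$ restricts to $P_\nu$, $Q_\nu$ and $P_\nu$ respectively. In the first two cases the bases $\{F_\alpha\}$ and $\{1\}\cup\{2F_\alpha\mid\alpha\neq\varnothing\}$ are Kronecker dual to the cells of an affine paving.
\end{maintheorem}

Gonzales--Le--Lowen \cite{GLL} have realized other truncations of $\QSym$ by toric Richardson varieties in the ordinary Grassmannian. Toric Richardson varieties in isotropic Grassmannians, and their polytopes, appear in \cite{CL,CSVY} as pieces of degenerations and subdivisions.

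For the remaining $G/P$ outside type A, Theorem~\ref{main:A} determines the ring as a subring of $H^\bullet(\CFl_c)$, but we do not give a model by power series.

\begin{question}
Do the non-maximal isotropic Grassmannians admit presentations as simple as those of Theorem~\ref{main:B}?
\end{question}

\subsection{Cells and equations}

The other structure theorems of \cite{QGr} extend as well. For $P=B$ the next two results are due to \cite{CFl}, and that case is our starting point.

\begin{maintheorem}[Theorem~\ref{thm:paving}]\label{main:C}
The nonempty intersections of $\CFl_c^P$ with Schubert cells form an affine paving. The rank of $H^{2m}(\CFl_c^P)$ is the number of $c$-clusters that have exactly $m$ positive roots, none of them in $\Phi_P$.
\end{maintheorem}

Let $\Gamma$ be the image in $W/W_P$ of the Hasse diagram of $\NC$. It generalizes the quasisymmetric Johnson graph. Let $p_\mu$ be the extremal Pl\"ucker coordinate of $\mu\in W/W_P$.

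\begin{maintheorem}[Section~\ref{sec:eq}]\label{main:D}
As a subset of $G/P$, the variety $\CFl_c^P$ is defined by the equations $p_\mu=0$, for $\mu$ not a vertex of $\Gamma$, and $p_\mu p_\nu=0$, for distinct $\mu,\nu$ that differ by a reflection but are not adjacent in $\Gamma$.
\end{maintheorem}

In $\Gr(k;n)$, two fixed points that differ by a reflection span an edge of the hypersimplex, and the proof in \cite{QGr} relies on this. It fails in general, and we replace it by an inequality for the Euler form of $c$.

\subsection{Outline}
Section~\ref{sec:prelim} collects the results that we cite. Section~\ref{sec:paving} constructs the paving and Section~\ref{sec:eq} finds the equations. Section~\ref{sec:coh} proves Theorem~\ref{main:A}, and Section~\ref{sec:iso} treats the isotropic Grassmannians.

\section{Combinatorics of the Coxeter flag variety}\label{sec:prelim}

This section fixes notation and recalls what we need about noncrossing partitions, clusters and $\CFl_c$. The varieties depend only on the root system $\Phi$, so we assume that $G$ has connected center. Roots are then primitive characters of $T$. Let $V$ be the Euclidean space spanned by $\Phi$, let $r=\dim V$, and let $\Phi^+$ be the roots of $B$. A Coxeter element $c$ is a product of all the simple reflections in some order.

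\subsection{Noncrossing partitions and clusters}

Let $\ell_R(w)$ be the length of a shortest factorization of $w$ into reflections. The \emph{absolute order} has $u\le v$ if $\ell_R(u)+\ell_R(u^{-1}v)=\ell_R(v)$, and $\NC=\NC(c)$ is the interval $[1,c]$. We write $\le_B$ for Bruhat order. Put $\Mov(w)=(1-w)V=\Fix(w)^\perp$.

\begin{fact}[{see \cite[Chapter 2]{Arm}}]
The roots of a shortest factorization of $w$ form a basis of $\Mov(w)$, and each of its subwords has product $\le w$. We have $s_\beta\le w$ if and only if $\beta\in\Mov(w)$. The poset $\NC$ is a lattice, in which $u\le v$ if and only if $\Mov(u)\subseteq\Mov(v)$. The maps $u\mapsto u^{-1}c$ and $u\mapsto cu^{-1}$ are inverse anti-automorphisms of $\NC$, and $\NC(c^{-1})=\NC(c)^{-1}$.
\end{fact}

In particular $1-c$ is invertible. The \emph{Euler form} is $E(x,y)\coloneqq((1-c)^{-1}x,y)$. We record its standard properties.

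\begin{lem}\label{lem:euler}
Let $u\in\NC$ and $\beta,\gamma\in\Phi$.
\begin{enumerate}
\item $V=\Mov(u)\oplus\Mov(cu^{-1})$, and $\Mov(cu^{-1})=\{x\mid E(x,\Mov(u))=0\}$.
\item $s_\beta u\in\NC$ if and only if $\beta\in\Mov(u)\cup\Mov(cu^{-1})$.
\item $E(x,x)=\frac12|x|^2$. If $E(\gamma,\beta)\ne0$, then $|E(\gamma,\beta)|\ge\frac12|\gamma||\beta|$.
\end{enumerate}
\end{lem}
\begin{proof}
The identity $1-c=(1-u)+(1-cu^{-1})u$ shows that the two moved spaces span $V$ and that $(1-c)\Fix(u)\subseteq\Mov(cu^{-1})$. Counting dimensions gives (1). For (2), we have $s_\beta u<u$ exactly when $s_\beta\le u$, and $u<s_\beta u\le c$ exactly when $s_\beta\le cu^{-1}$.

If $x=y-cy$, then $|x|^2=2(y,y-cy)=2E(x,x)$. If $c=s_1\cdots s_r$, then $1-c$ sends the $i$th fundamental weight to $s_1\cdots s_{i-1}\alpha_i$, so it maps the weight lattice onto the root lattice. Hence $E(\gamma,\beta)\in\frac12|\beta|^2\ZZ$. Since $E(\gamma,\beta)=(\gamma,(1-c^{-1})^{-1}\beta)$, it also lies in $\frac12|\gamma|^2\ZZ$. This proves (3).
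\end{proof}

The \emph{$c$-clusters} are certain $r$-element sets of roots. A cluster is \emph{positive} if it lies in $\Phi^+$.

\begin{fact}\label{fact:clusters}\leavevmode
\begin{enumerate}
\item \cite{FZ,RS} The cones over the $c$-clusters are the maximal cones of a complete simplicial fan in $V$. Its rays are spanned by the positive roots and the negative simple roots.
\item (See \cite[Appendix]{JVN}.) The reflections of a positive $c$-cluster have product $c$ in some order.
\item \cite[Proposition 3.1]{BJV} Each $v\in\NC$ is the product, in some order, of the reflections in the simple roots of the positive system $\Phi^+\cap\Mov(v)$.
\end{enumerate}
\end{fact}

By (1), every vector is uniquely a positive combination of a subset of a cluster, which we call its \emph{$c$-cluster expansion}. Also by (1), if $C\subseteq\Phi^+$ is contained in a cluster then
\begin{equation}\label{eq:noroots}
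\cone(C)\cap\Phi=C.
\end{equation}
The root subgroups $U_\beta$ with $\beta\in C$ therefore commute. We write $U_C$ for their product.

\subsection{Recollections on flag varieties}

Fix a dominant weight $\lambda\in V$ with stabilizer $W_P$, and identify the $T$-fixed points of $G/P$ with $W\lambda$. For $\mu\in W\lambda$ put $\Inv(\mu)=\{\beta\in\Phi^+\mid(\beta,\mu)<0\}$. The Schubert cell is
\[
\Xc^\mu=\prod_{\beta\in\Inv(\mu)}U_\beta\cdot\mu\;\cong\bigoplus_{\beta\in\Inv(\mu)}\CC_\beta,
\]
with the product in any fixed order. The $T$-invariant curves meeting it are the closures of the axes $U_\beta\mu$, which join $\mu$ to $s_\beta\mu$. When $P=B$ we index by $u\in W$ instead of $u\lambda$.

Embed $G/P$ in the projective space of the representation of highest weight $\lambda$, and let $p_\mu$ be the coordinate along the weight vector of weight $\mu\in W\lambda$. We have $p_\mu(x)\ne0$ if and only if $\mu\in\overline{Tx}$. The convex hull of these $\mu$ is the moment polytope of $\overline{Tx}$. Its faces correspond to the orbit closures in $\overline{Tx}$, preserving dimension \cite{GS}.

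The Coxeter flag variety is $\CFl_c=\bigcup w^{-1}X_w^{wc}$, where $X_w^{wc}$ is the Richardson variety and $w$ runs over the elements with $\ell(wc)=\ell(w)+r$. Put $\Xc^u_\NC=\CFl_c\cap\Xc^u$ and let $X^u_\NC$ be its closure. For a set $J$ of simple reflections, let $c_J$ be the subword of $c$ on $J$.

\begin{fact}[{\cite[the first three main theorems and Proposition 8.1]{CFl}}]\label{fact:CFl}\leavevmode
\begin{enumerate}
\item $\CFl_c$ is the common zero set of the $p_w$ with $w\in W\setminus\NC$.
\item There is a bijection $\Clust$ from $\NC$ to the $c$-clusters such that $\Xc^u_\NC\cong\bigoplus_{\alpha\in\Clust^+(u)}\CC_{-u\alpha}$ as a $T$-variety, where $\Clust^+(u)=\Clust(u)\cap\Phi^+$.
\item If $J$ is the support of $u$, then $X^u_\NC=w^{-1}X_w^{wc_J}$ for some $w$ with $\ell(wc_J)=\ell(w)+|J|$. One can choose $w$ depending only on the Coxeter system, $c$ and $u$.
\item Every $T$-orbit closure in $X_w^{wc_J}$ is a Richardson variety.
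\end{enumerate}
\end{fact}

Define $\Inv_\NC(u)=\{\beta\in\Inv(u)\mid s_\beta u\in\NC\}$. Listing the invariant curves that meet $\Xc^u_\NC$, once by (1) and once by (2), gives $\Inv_\NC(u)=-u\Clust^+(u)$. Applying this identity to $u^{-1}\in\NC(c^{-1})$ shows that $\Inv_\NC(u)$ is the positive part of the $c^{-1}$-cluster of $u^{-1}$. In particular it is linearly independent and satisfies \eqref{eq:noroots}.

\section{The affine paving}\label{sec:paving}

In this section we prove Theorem~\ref{main:C}. From now on $Y=\CFl_c^P$. The graph $\Gamma$ has vertex set $\NC\cdot\lambda$, and its edges are the pairs of distinct weights $u\lambda,s_\beta u\lambda$ with $u,s_\beta u\in\NC$. For a vertex $\mu$ put
\[
\NC^\mu=\{u\in\NC\mid u\lambda=\mu\},\qquad\Inv^Q(\mu)=\{\beta\in\Inv(\mu)\mid\mu\text{ and }s_\beta\mu\text{ are adjacent in }\Gamma\}.
\]
Let $\Yc^\mu=Y\cap\Xc^\mu$ and let $Y^\mu$ be its closure.

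\begin{thm}\label{thm:paving}
Each $\NC^\mu$ has a unique element $z_\mu$ with $\Clust^+(z_\mu)\cap\Phi_P=\varnothing$. We have
\[
\Inv^Q(\mu)=\Inv_\NC(z_\mu)\qquad\text{and}\qquad\Yc^\mu=U_{\Inv^Q(\mu)}\cdot\mu,
\]
and these cells form an affine paving of $Y$. The map $\pi$ sends $\Xc^{z_\mu}_\NC$ isomorphically onto $\Yc^\mu$, and it lowers the dimension of $\Xc^u_\NC$ for every other $u\in\NC^\mu$.
\end{thm}

The proof follows two lemmas. The first extends the cluster charts of \cite{CFl} to $G/P$.

\begin{lem}\label{lem:chart}
Suppose $C\subseteq\Inv(\mu)$ satisfies \eqref{eq:noroots}. If $x\in\Xc^\mu$ and $p_{s_\beta\mu}(x)=0$ for all $\beta\in\Inv(\mu)\setminus C$, then $x\in U_C\cdot\mu$. In particular, $\Xc^u_\NC=U_{\Inv_\NC(u)}\cdot u$.
\end{lem}
\begin{proof}
Let $K$ be the pointed cone spanned by the weights of the nonzero coordinates of $x$. If a root $\beta$ spans an extreme ray of $K$, then $\overline{Tx}$ contains the axis $U_\beta\mu$, and hence $s_\beta\mu$. So $\beta\in C$. Thus $K\subseteq\cone(C)$, and by \eqref{eq:noroots} every nonzero coordinate of $x$ is indexed by $C$. For $P=B$ this gives $\Xc^u_\NC\subseteq U_{\Inv_\NC(u)}\cdot u$, a closed inclusion of affine spaces of the same dimension.
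\end{proof}

\begin{lem}\label{lem:interval}
Each fiber $\NC^\mu$ is an interval of $\NC$.
\end{lem}
\begin{proof}
We first claim that for $u\in\NC$, the $c^{-1}$-cluster expansion of $\lambda-u\lambda$ uses only roots in $\Mov(u)$. By Fact~\ref{fact:CFl}(3) we have $1\in X^u_\NC$, so $p_\lambda\circ\pi$ is not identically zero on $U_{\Inv_\NC(u)}\cdot u$. Hence $\lambda-u\lambda$ is a nonnegative combination of $\Inv_\NC(u)$, and this is its cluster expansion. By Lemma~\ref{lem:euler}, each root involved lies in one of the complementary spaces $\Mov(u)$ and $\Mov(cu^{-1})$. Since $\lambda-u\lambda\in\Mov(u)$, the terms in the second space sum to zero, so there are none.

Let $D$ be the set of roots in the $c^{-1}$-cluster expansion of $\lambda-\mu$, and $D'$ the set in the $c$-cluster expansion of $\lambda-c^{-1}\mu$. If $u\in\NC^\mu$, the claim for $u$ and for $c^{-1}u\in\NC(c^{-1})$ gives
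\begin{equation}\label{eq:DD}
D\subseteq\Mov(u)\qquad\text{and}\qquad D'\subseteq\Mov(u^{-1}c).
\end{equation}
Conversely, suppose $u\in\NC$ satisfies \eqref{eq:DD}. Since $c\Mov(u^{-1}c)=\Mov(cu^{-1})$, both sides of
\[
(\lambda-\mu)+(\mu-c\lambda)=(\lambda-u\lambda)+(u\lambda-c\lambda)
\]
are decompositions along $\Mov(u)\oplus\Mov(cu^{-1})$. So $u\lambda=\mu$. Let $a$ and $a'$ be the joins in $\NC$ of the reflections of $D$ and of $D'$. Then \eqref{eq:DD} says exactly that $a\le u\le c(a')^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
For $u\in\NC^\mu$, split $\Inv_\NC(u)=I_0(u)\sqcup I_-(u)$ according to whether $(\beta,\mu)=0$ or $(\beta,\mu)<0$. Then $I_0(u)=-u(\Clust^+(u)\cap\Phi_P)$. The group $U_{I_0(u)}$ fixes $\mu$, while $U_{I_-(u)}$ has trivial stabilizer at $\mu$. By Lemma~\ref{lem:chart},
\begin{equation}\label{eq:proj}
\pi(\Xc^u_\NC)=U_{I_-(u)}\cdot\mu\qquad\text{and}\qquad\Xc^u_\NC\cap\pi^{-1}(\mu)=U_{I_0(u)}\cdot u.
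\end{equation}
So the projective variety $\CFl_c\cap\pi^{-1}(\mu)$ is paved by affine spaces of dimensions $|I_0(u)|$. It contains the invariant curve for each cover relation inside $\NC^\mu$, so it is connected by Lemma~\ref{lem:interval}. It therefore has exactly one cell of dimension zero. This proves that $z_\mu$ exists and is unique.

Suppose $u\ne z_\mu$. Choose $\gamma\in I_0(u)$ and put $u'=s_\gamma u$. Then $u'\in\NC^\mu$, $u'<_Bu$, and $u'\in X^u_\NC$. Let $\beta\in I_-(u)$. Since $(\beta,u'\lambda)<0$ we have $\beta\in\Inv(u')$. The group $U_\beta$ preserves $X^u_\NC$, so $s_\beta u'\in\overline{U_\beta u'}\subseteq\CFl_c$. Thus $I_-(u)\subseteq I_-(u')$. By induction on length, $I_-(u)\subseteq\Inv_\NC(z_\mu)$ for all $u\in\NC^\mu$.

By definition, $\Inv^Q(\mu)$ is the union of the $I_-(u)$, and $\Yc^\mu$ is the union of the $\pi(\Xc^u_\NC)$, over $u\in\NC^\mu$. The statements about the cells now follow from \eqref{eq:proj}. They form a paving because they are the intersections of the closed set $Y$ with the Schubert paving.
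\end{proof}

\section{Pl\"ucker equations}\label{sec:eq}

This section proves Theorem~\ref{main:D} and uses it to compare different Coxeter elements. The main step is the following.

\begin{prop}\label{prop:edge}
If a $T$-orbit closure in $Y$ contains two distinct fixed points $\mu$ and $\nu=s_\gamma\mu$, then $\mu$ and $\nu$ are adjacent in $\Gamma$.
\end{prop}
\begin{proof}
Choose the sign of the root $\gamma$ so that $\nu-\mu=k\gamma$ with $k>0$. Let $Z$ be a minimal orbit closure in $Y$ containing $\mu$ and $\nu$. Then $(\mu+\nu)/2$ lies in the relative interior of its moment polytope. By Theorem~\ref{thm:paving}, $Z=\pi(X)$ for an orbit closure $X\subseteq\CFl_c$ of the same dimension.

By Fact~\ref{fact:CFl}, $X=w^{-1}X_{wa}^{wb}$ with $w\le_Bwa\le_Bwb\le_Bwc_J$. Order the fixed point set $L$ of $X$ by $x\preceq y$ if $wx\le_Bwy$. A maximal Bruhat chain from $w$ to $wc_J$ factors $c_J$ into $|J|=\ell_R(c_J)$ reflections, so $x\preceq y$ implies $x\le y$. For every regular dominant rational weight $\rho$, the faces of $\conv(L\rho)$ correspond to the intervals of $(L,\preceq)$.

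Write the atoms of $L$ as $a_j=s_{\beta_j}a$, with signs chosen so that $a^{-1}\beta_j\in\Phi^+$. Then $a\rho-a_j\rho$ is a positive multiple of $\beta_j$. For $u\in L$ we claim:
\begin{enumerate}
\item[(i)] $a\rho-u\rho\in\cone\{\beta_j\mid a_j\preceq u\}$;
\item[(ii)] if $a_j\preceq u$, then $E(-,\beta_j)$ attains its minimum on $\conv(L\rho)$ at $u\rho$.
\end{enumerate}
Statement (i) holds because the face from $a$ to $u$ lies in its tangent cone at $a\rho$. For (ii), note that $\beta_j\in\Mov(a_j)$, and that for $x\succeq a_j$ we have $x\rho-a_j\rho\in\Mov(xa_j^{-1})\subseteq\Mov(ca_j^{-1})$. By Lemma~\ref{lem:euler}, $E(-,\beta_j)$ is constant on the facet from $a_j$ to $b$, and is larger at $a\rho$. This proves (ii). Letting $\rho$ tend to $\lambda$, we get (i) and (ii) for $\lambda$.

The moment polytope of $Z$ is $\conv(L\lambda)$. Its dimension is $\dim X$, so its directions fill the span of the $\beta_j$. Hence no $E(-,\beta_j)$ is constant on it. Lift $\mu$ and $\nu$ to $L$, and use (i) to write
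\[
a\lambda-\mu=\sum m_j\beta_j,\qquad a\lambda-\nu=\sum m_j'\beta_j,\qquad m_j,m_j'\ge0.
\]
By (ii) and the position of the midpoint, $E(\gamma,\beta_j)>0$ if $m_j>0$, and $E(\gamma,\beta_j)<0$ if $m'_j>0$. Since $k\gamma=\sum(m_j-m_j')\beta_j$, Lemma~\ref{lem:euler}(3) and the triangle inequality give
\[
\tfrac k2|\gamma|^2=E(\gamma,k\gamma)=\sum(m_j+m_j')\,|E(\gamma,\beta_j)|\ge\tfrac12|\gamma|\sum(m_j+m_j')|\beta_j|\ge\tfrac k2|\gamma|^2.
\]
Equality forces every $\beta_j$ that occurs to be $\pm\gamma$. For such a $j$, both $\mu$ and $\nu$ lie on the line $a\lambda+\RR\beta_j$. This line meets the sphere of radius $|\lambda|$ in $\{a\lambda,a_j\lambda\}$. So $\{\mu,\nu\}=\{a\lambda,a_j\lambda\}$ is an edge of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}]
The fixed points of $Y$ are the vertices of $\Gamma$, so the linear equations hold on $Y$. The quadratic ones hold by Proposition~\ref{prop:edge}. Conversely, suppose $x\in\Xc^\mu$ satisfies the equations. Since $p_\mu(x)\ne0$, the weight $\mu$ is a vertex, and $p_{s_\beta\mu}(x)=0$ for all $\beta\in\Inv(\mu)\setminus\Inv^Q(\mu)$. Lemma~\ref{lem:chart} and Theorem~\ref{thm:paving} give $x\in\Yc^\mu$.
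\end{proof}

\begin{cor}\label{cor:indep}
If $\Phi$ is irreducible and $P$ is maximal, then the varieties $\CFl_c^P$ for different $c$ are $W_P$-translates of one another.
\end{cor}
\begin{proof}
Suppose $w\in W_P$ and $c'=wcw^{-1}$ is a Coxeter element. Then $\NC(c')=w\NC(c)w^{-1}$, so the graph of $c'$ is $w\Gamma$. Theorem~\ref{main:D} gives $\CFl^P_{c'}=w\CFl^P_c$.

Coxeter elements correspond to orientations of the Dynkin tree. Deleting an edge leaves two components, and one of them, say $J$, lies in $W_P$. Conjugation by $c_J$ or by $c_J^{-1}$ reverses that edge and no other. So all Coxeter elements are conjugate under $W_P$.
\end{proof}

\section{Cohomology}\label{sec:coh}

This section proves Theorem~\ref{main:A}. We identify $S=H_T^\bullet(pt)$ with the symmetric algebra of the character lattice, so that $\chi=c_1^T(\CC_\chi)$. Let $S_+$ be its augmentation ideal.

\subsection{Graph cohomology}

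If a projective $T$-variety is paved by invariant affine cells, then the cell closures form an $S$-basis of equivariant homology, and $H_T^\bullet$ has a Kronecker dual basis \cite[Proposition 2.1]{Gra}. Moreover $H^\bullet=H^\bullet_T/S_+H_T^\bullet$. Let $\xi_u$ and $\xi^P_\mu$ be the dual bases for $\CFl_c$ and $Y$. The second part of the next statement is the usual argument of GKM theory \cite{GKM}.

\begin{prop}\label{prop:GKM}
We have $\pi^*\xi^P_\mu=\xi_{z_\mu}$. Restriction to the fixed points gives
\[
H_T^\bullet(Y)\cong\{f\colon\NC\cdot\lambda\to S\mid\beta\text{ divides }f(\mu)-f(s_\beta\mu)\text{ for all }\mu\text{ and }\beta\in\Inv^Q(\mu)\}.
\]
The same description holds for any torus acting on $Y$ through $T/Z(G)$, provided that for each $\mu$ the elements of $\Inv^Q(\mu)$ pull back to nonzero and pairwise coprime linear forms.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:paving}, $\pi_*[X^u_\NC]$ is $[Y^\mu]$ if $u=z_\mu$, and is zero if $u$ is not of this form. Dualizing gives the first claim.

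If $\nu\not\ge_B\mu$, then $\xi^P_\mu$ pairs to zero with each cell of the intersection of $Y$ with the Schubert variety of $\nu$. So $\xi^P_\mu(\nu)=0$. Localization on $Y^\mu$, which is smooth at $\mu$, then gives $\xi^P_\mu(\mu)=\prod_{\beta\in\Inv^Q(\mu)}\beta$. Hence restriction is injective. Its image satisfies the divisibility conditions, by restriction to the invariant curves. Conversely, let $f$ satisfy them, and let $\mu$ be Bruhat-minimal with $f(\mu)\ne0$. By coprimality $\xi^P_\mu(\mu)$ divides $f(\mu)$. Subtract the corresponding multiple of $\xi^P_\mu$ and repeat.
\end{proof}

\subsection{Noncrossing divided differences}\label{sec:dd}

For $v\in\NC$, let $M_v$ be the ring of functions $f\colon[1,v]\to S$ such that $\gamma$ divides $f(u)-f(s_\gamma u)$ whenever $u,s_\gamma u\le v$. Put $\overline M_v=M_v/S_+M_v$. Thus $M_c=H_T^\bullet(\CFl_c)$ and $\overline M_c=H^\bullet(\CFl_c)$.

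\begin{defn}
For a reflection $\tau=s_\beta\le v$ with $\beta\in\Phi^+$, define $\partial_\tau\colon M_v\to M_{v\tau}$ by
\[
(\partial_\tau f)(u)=\frac{f(u)-f(u\tau)}{u\beta}\qquad(u\le v\tau).
\]
\end{defn}

We check that this makes sense. The condition $u\le v\tau$ is equivalent to $u<u\tau\le v$, and $u\tau=s_{u\beta}u$. So $g=\partial_\tau f$ takes values in $S$. Suppose $u,s_\gamma u\le v\tau$. Then $\gamma\ne\pm u\beta$, since otherwise $\beta\in\Mov(u)+\Mov(u\tau)\subseteq\Mov(v\tau)$. Modulo the prime $\gamma$, the numerators of $g(u)$ and $g(s_\gamma u)$ agree, and their denominators agree and are nonzero. Hence $g\in M_{v\tau}$. As $\partial_\tau$ is $S$-linear, it descends to a map $\overline M_v\to\overline M_{v\tau}$.

\begin{thm}\label{thm:kernel}
In both $H_T^\bullet(\CFl_c)$ and $H^\bullet(\CFl_c)$, the image of $\pi^*$ is the common kernel of the $\partial_\tau$ with $\tau\in W_P$.
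\end{thm}

The difficulty is that a kernel can grow on reduction modulo $S_+$. We will bound it by the homology of a subposet of $\NC$, after one lemma.

By a \emph{factorization} we mean a sequence $\btau=(\tau_1,\dots,\tau_r)$ of reflections with product $c$. Let $\beta_1,\dots,\beta_r$ be its positive roots, and put
\[
\partial_\btau=\partial_{\tau_1}\cdots\partial_{\tau_r}\colon M_c\to M_1=S,\qquad e_\btau=\frac1{\beta_1\cdots\beta_r}.
\]
The map $\partial_\btau$ lowers polynomial degree by $r$. It therefore kills each $\xi_u$ of degree less than $r$ and takes integer values on the others. So it determines, and is determined by, a linear form on $H^{2r}(\CFl_c)$. Let $\Delta$ be the simplicial complex whose facets are the positive $c$-clusters.

\begin{lem}\label{lem:laplace}\leavevmode
\begin{enumerate}
\item The $\partial_\btau$ span the dual of $H^{2r}(\CFl_c;\QQ)$, and they satisfy the same $\QQ$-linear relations as the $e_\btau$.
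\item For $v\in\NC$, the faces of $\Delta$ contained in $\Mov(v)$ triangulate $\cone(\Phi^+\cap\Mov(v))$.
\end{enumerate}
\end{lem}
\begin{proof}
We can write $\partial_\btau f$ uniquely as a combination of the values $f(u)$ with coefficients in the fraction field of $S$, independent of $f$. The coefficient of $f(1)$ is $e_\btau$. So $\partial_\btau\mapsto e_\btau$ extends to a linear map.

Up to a positive constant, $e_\btau$ is the Laplace transform of the indicator function of $\cone(\beta_1,\dots,\beta_r)$. All these transforms converge on the open dominant chamber. By Fact~\ref{fact:clusters}(2), choose a factorization for each positive cluster. Their cones have disjoint interiors and the Laplace transform is injective, so their $e_\btau$ are linearly independent. By Fact~\ref{fact:CFl}(2), their number is the rank of $H^{2r}(\CFl_c)$. Hence their $\partial_\btau$ form a basis of the dual space, and the linear map is injective. This proves (1).

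It follows that the indicator function of the cone of any factorization is almost everywhere a combination of those of the positive clusters. So that cone is a union of positive cluster cones. By Fact~\ref{fact:clusters}(3), $\cone(\Phi^+\cap\Mov(v))$ is a face of the cone of some factorization. This proves (2), which is a known property of the cluster complex; compare \cite{JVN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
A class in $M_c$ is killed by all $\partial_\tau$ with $\tau\in W_P$ exactly when it is constant along the cover relations inside the fibers $\NC^\mu$. By Lemma~\ref{lem:interval}, this means that it is constant on each fiber. The equivariant statement now follows from Proposition~\ref{prop:GKM}.

Let $\mathcal K$ be the common kernel in $H^\bullet(\CFl_c)$. It contains the span of the $\xi_{z_\mu}$. We must show that the coefficient of $\xi_u$ in $f\in\mathcal K$ is zero whenever $\Clust^+(u)$ meets $\Phi_P$.

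\emph{Step 1: reduction to top degree.}
Let $J$ be the support of $u$. The Coxeter flag variety of $c_J$, for the Levi subgroup of $J$, is the union of the cells of $\CFl_c$ indexed by $[1,c_J]$. Restriction to it preserves the coefficient of $\xi_u$, and commutes with $\partial_\tau$ for $\tau\in W_J$. So we may assume that $u$ has full support and $f\in H^{2r}(\CFl_c)$.

Let $b$ be the number of positive clusters disjoint from $\Phi_P$. Exactly $b$ of the $\xi_{z_\mu}$ lie in $H^{2r}$, so it suffices to show that $\mathcal K\cap H^{2r}$ has rank at most $b$. If $P=G$, this follows from Lemma~\ref{lem:laplace}(1). If $P=B$, there is nothing to prove. We may thus assume $P\neq G$ and $r\ge2$.

\emph{Step 2: classes give cycles.}
Let $[\btau]$ be the chain $\tau_r<\tau_{r-1}\tau_r<\dots<\tau_2\cdots\tau_r$. These chains are the facets of the order complex of $\NC\setminus\{1,c\}$. Taking determinants in the basis of simple roots, define
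\[
\Theta(f)=\sum_\btau\det(\beta_1,\dots,\beta_r)\,(\partial_\btau f)\,[\btau].
\]
By Lemma~\ref{lem:laplace}(1), $\Theta$ is injective on $H^{2r}(\CFl_c)$. We claim that $\Theta(f)$ is a cycle.

The facets through a given face of codimension one are obtained by fixing all the factors except two consecutive ones $s_\beta,s_{\beta'}$, whose product $v$ is fixed. Here $\beta$ runs over $\Phi^+\cap\Mov(v)$, and $\beta\mapsto\beta'$ is a permutation of this set. The determinant is a constant multiple of $\omega(\beta,\beta')$, where $\omega$ is an area form on the plane $\Mov(v)$. For any nonzero $\eta\in\Mov(v)$ we have
\[
\frac{\omega(\beta,\beta')}{\beta\beta'}=\frac{\omega(\beta,\eta)}{\beta\eta}-\frac{\omega(\beta',\eta)}{\beta'\eta}.
\]
The sum over $\beta$ is therefore zero. By Lemma~\ref{lem:laplace}(1), this proves the claim.

If $f\in\mathcal K$, then $\Theta(f)$ involves only chains with $\tau_r\notin W_P$. An element $v$ lies in $W_P$ exactly when $\Mov(v)\perp\lambda$, so these chains lie in the poset
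\[
\Pi=\NC\setminus(W_P\cup\{c\}).
\]
Its order complex has dimension at most $r-2$. Thus $\Theta$ embeds $\mathcal K\cap H^{2r}$ in $\widetilde H_{r-2}(\Pi)$.

\emph{Step 3: the homology of $\Pi$.}
For $v\in\NC\setminus W_P$, let $\Delta'_v$ be the subcomplex of $\Delta$ induced on the roots in $\Mov(v)\setminus\Phi_P$. By Lemma~\ref{lem:laplace}(2), it is a deformation retract of
\[
\{x\in\cone(\Phi^+\cap\Mov(v))\mid(x,\lambda)>0\}.
\]
This set is nonempty and convex, so $\Delta'_v$ is contractible.

Send each nonempty face $F$ of the $(r-2)$-skeleton of $\Delta'_c$ to the element of $\NC$ whose moved space is spanned by $F$. This element exists by Fact~\ref{fact:clusters}(2), and it lies in $\Pi$. The map preserves order, and the faces sent below $v\in\Pi$ are exactly those of $\Delta'_v$. By Quillen's fiber lemma \cite[Proposition 1.6]{Qui}, $\Pi$ is homotopy equivalent to the skeleton. Finally, $\Delta'_c$ is contractible, has dimension at most $r-1$, and has $b$ faces of dimension $r-1$. So $\widetilde H_{r-2}(\Pi)\cong\ZZ^b$.
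\end{proof}

\subsection{Polynomial presentations}

For $v\in S_n$, let $I_v\subset\ZZ[x_1,\dots,x_n]$ be generated by the $f(x_{i_1},\dots,x_{i_k})$, where $(i_k\,\cdots\,i_1)$ is a cycle of $v$, possibly of length one, and $f\in\QSym_k$ has no constant term.

\begin{cor}\label{cor:typeA}
For $G=\GL_n$ and any $P$ and $c$,
\[
H^\bullet(\CFl_c^P)\cong\Big\{f\in\ZZ[x_1,\dots,x_n]\;\Big|\;\frac{f-(i\,j)f}{x_i-x_j}\in I_{c\cdot(i\,j)}\text{ for all }(i\,j)\in W_P\Big\}\Big/I_c.
\]
\end{cor}
\begin{proof}
Let $t_1,\dots,t_n$ be the standard characters, and send $x_i$ to the function $u\mapsto t_{u(i)}$ in $M_v$. After relabeling the indices, $M_v$ is the equivariant cohomology of a product of varieties $\QFl_k$, one for each cycle of $v$. The first main theorem of \cite{QFl} says that $H^\bullet(\QFl_k)=\ZZ[x_1,\dots,x_k]/I_{(k\,\cdots\,1)}$. By the K\"unneth formula, $\overline M_v=\ZZ[x_1,\dots,x_n]/I_v$. On polynomials, $\partial_{(i\,j)}$ is the ordinary divided difference. Now apply Theorem~\ref{thm:kernel}.
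\end{proof}

\begin{rem}\label{rem:B2}
Polynomials in Chern roots do not suffice in general. In type $\mathrm B_2$ the positive clusters are $\{\beta_i,\beta_{i+1}\}$ for $i=1,2,3$, where $\beta_1$ and $\beta_4$ are the simple roots. Let $X_1,X_2,X_3$ be the corresponding components of $\CFl_c$. By Theorem~\ref{thm:paving}, the projection for one maximal parabolic contracts $X_1$ but not $X_3$, and the other does the reverse. So $[X_1]$ and $[X_3]$ form a basis of $H_4(G/B;\QQ)\cong\QQ^2$. The class dual to $X_2$ vanishes on both, so it is not restricted from $G/B$, even rationally. Yet it lies in $\pi^*H^\bullet(\CFl^P_c)$ for every $P\ne G$.
\end{rem}

\section{Orthogonal and Lagrangian Grassmannians}\label{sec:iso}

We now prove Theorem~\ref{main:B}. We call its three cases types B, C and D. Let $t_1,\dots,t_n$ be an orthonormal basis of $V$, with an extra vector $t_0$ in type D. The simple roots of $\Phi_P$ are the differences $t_{i+1}-t_i$. The remaining simple root is $t_1$, $2t_1$ or $t_1+t_0$ respectively. Take $\lambda=\frac12\sum t_i$; rescaling $\lambda$ changes nothing, so we use this vector in type C too. By Corollary~\ref{cor:indep}, we may choose $c$ with
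\[
ct_i=t_{i+1}\quad(1\le i<n),\qquad ct_n=-t_1,\qquad ct_0=-t_0.
\]

\subsection{The graph}

We index $W\lambda$ by subsets $A\subseteq[n]$. The weight $\mu_A$ is $\lambda-\sum_{a\in A}t_a$, with $t_0$ also subtracted in type D when $|A|$ is odd. List the elements of $A$ as $a_1,\dots,a_k$ by taking alternately the smallest and the largest that remain, so that
\[
a_1<a_3<a_5<\dots<a_4<a_2.
\]
Let $D_i$ be the set of $x\in[a_i]$ such that $A$ has no element in $[x,a_i)$, and put $d_i=|D_i|$. The $D_i$ partition $[\max A]$. The map $A\mapsto(d_1,\dots,d_k)$ is a bijection onto the compositions of size at most $n$.

\begin{prop}\label{prop:graph}
Every $\mu_A$ is a vertex of $\Gamma$. For $A\ne\varnothing$, the set $\Inv^Q(\mu_A)$ consists of:
\begin{enumerate}
\item $t_{a_i}-t_x$ for $x\in D_i\setminus\{a_i\}$, whose edge replaces $a_i$ by $x$;
\item $t_{a_i}+t_{a_{i+1}}$ for $i<k$, whose edge deletes $a_i$ and $a_{i+1}$;
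\item $t_{a_k}$, $2t_{a_k}$ or $t_{a_k}-(-1)^kt_0$ in types B, C or D, whose edge deletes $a_k$;
\item in type D with $k\ge2$, also $t_{a_{k-1}}-(-1)^kt_0$, whose edge deletes $a_{k-1}$.
\end{enumerate}
In each case the resulting sequence is again listed in the alternating order.
\end{prop}
\begin{proof}
The effect of each reflection, and the last sentence, are immediate. For $i\ge1$ we have $(1-c)^{-1}t_i=\frac12(-t_1-\dots-t_{i-1}+t_i+\dots+t_n)$, and $(1-c)^{-1}t_0=\frac12t_0$. Therefore
\begin{equation}\label{eq:Evalues}
2E(t_{a_i},t_{a_l})=\begin{cases}(-1)^l&l<i,\\1&l=i,\\(-1)^{i-1}&l>i,\end{cases}
\end{equation}
and the same values hold with $t_x$ in the first slot for any $x\in D_i$.

Let $\gamma_j=t_{a_{2j-1}}+t_{a_{2j}}$ for $2j\le k$. If $k$ is odd, let $\gamma_{(k+1)/2}$ be the root in (3). By \eqref{eq:Evalues}, $E(\gamma_j,\gamma_{j'})=0$ for $j<j'$. Applying Lemma~\ref{lem:euler} repeatedly gives $u_A\coloneqq s_{\gamma_1}s_{\gamma_2}\cdots\in\NC$, and $u_A\lambda=\mu_A$.

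Again by \eqref{eq:Evalues}, each listed root $\beta$ is either some $\gamma_j$ or satisfies $E(\beta,\gamma_j)=0$ for all $j$, with one exception. Apart from it, $s_\beta u_A\in\NC$. The exception is $\beta=t_{a_{k-1}}-t_0$ for even $k$. There $E(\beta,\gamma_j)=0$ for $2j<k$ and $E(\beta,t_{a_k}+t_0)=0$, so $s_\beta u_{A\setminus a_{k-1}}\in\NC$. Thus all listed roots lie in $\Inv^Q(\mu_A)$.

Every root in $\Inv(\mu_A)$ involves only indices at most $\max A$, and $\Inv^Q(\mu_A)$ is linearly independent. So its size is at most $\max A$ in types B and C, and at most $\max A+1$ in type D. Our list attains this bound, except in type D with $k=1$, where it is all of $\Inv(\mu_A)$.
\end{proof}

From now on we use the torus $T=(\CC^*)^n$ with characters $t_1,\dots,t_n$, setting $t_0=0$ in type D. By Proposition~\ref{prop:graph}, the coprimality condition in Proposition~\ref{prop:GKM} holds. So in all three types, $H_T^\bullet(Y)$ is a ring of functions from subsets of $[n]$ to $\ZZ[t_1,\dots,t_n]$. We write $Y^A$ for $Y^{\mu_A}$.

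\subsection{A map from quasisymmetric functions}

Let $\NSym$ be the Hopf algebra dual to $\QSym$, and let $R_\alpha$ be the ribbon basis dual to $F_\alpha$ \cite{GKLLRT}. For nonempty $\alpha$ and $\beta$ we have $R_\alpha R_\beta=R_{\alpha\cdot\beta}+R_{\alpha\odot\beta}$, where $\alpha\cdot\beta$ is the concatenation and $\alpha\odot\beta$ merges its two middle parts. Put
\[
H^+(y)=\sum_{j\ge0}R_{(j)}y^j,\qquad H^-(y)=\sum_{j\ge0}R_{(1^j)}y^j=H^+(-y)^{-1}.
\]
Both series are group-like, and $\langle f,H^+(x_1)\cdots H^+(x_m)\rangle=f(x_1,\dots,x_m)$. Hence
\[
\ev(f)(A)\coloneqq\big\langle f,\;H^+(t_{a_1})H^-(t_{a_2})H^+(t_{a_3})\cdots H^\pm(t_{a_k})\big\rangle
\]
is a graded ring homomorphism in $f\in\QSym$. Evaluations on alternating alphabets of this kind were studied by Aval--F\'eray--Novelli--Thibon \cite{AFNT}.

Since $H^+(-y)H^+(y)-1=H^+(-y)(H^+(y)-H^-(y))$, we have
\begin{equation}\label{eq:D}
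f\in\cD\iff\langle f,gH^+(y)\rangle=\langle f,gH^-(y)\rangle\text{ for all }g\in\NSym.
\end{equation}

\begin{lem}\label{lem:ev}
The map $\ev$ sends $\QSym$, $\ZZ\oplus2\,\QSym^+$ and $\cD$ into $H^\bullet_T(Y)$ in types B, C and D respectively.
\end{lem}
\begin{proof}
Set the weight of an edge in Proposition~\ref{prop:graph} equal to zero. In case (1) the two products agree. In case (2) two adjacent factors cancel. In case (3) the last factor becomes $1$, and in type C the hypothesis on $f$ supplies the factor $2$. In case (4) the two products become $gH^+(t_{a_k})$ and $gH^-(t_{a_k})$ for the same $g$, and \eqref{eq:D} applies.
\end{proof}

Write $\overline\ev$ for the induced map to $H^\bullet(Y)$.

\subsection{Kronecker duality}

For $A\ne\varnothing$, build a composition $\alpha_A$ as follows. Start with $(d_1)$, append $d_2$ parts equal to $1$, add $d_3$ to the last part, append $d_4$ parts equal to $1$, and so on. In other words, the $d_i$ record the successive straight runs of its ribbon. So $A\mapsto\alpha_A$ is a bijection onto the nonempty compositions of size at most $n$, and $|\alpha_A|=\max A$.

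\begin{thm}\label{thm:dual}
For $A\neq\varnothing$, we have $\int_{Y^A}\overline\ev(F_\alpha)=\delta_{\alpha,\alpha_A}$ in type B, and $\int_{Y^A}\overline\ev(2F_\alpha)=\delta_{\alpha,\alpha_A}$ in type C.
\end{thm}
\begin{proof}
We begin with type B, and resolve $Y^A$ by a tower of projective bundles. Embed $G/P$ by the spin representation. It is minuscule, so a root vector for $\beta$ acts nontrivially on the weight space of $\nu$ exactly when $\nu+\beta$ is a weight. By Theorem~\ref{thm:paving}, $Y^A$ is therefore the orbit closure of a vector whose weights are the $\mu_A+\sum_{\beta\in M}\beta$, where $M$ runs over the subsets of $\Inv^Q(\mu_A)$ in which no index occurs twice. These are the weights $\mu_{A'}$, where $A'$ is obtained from $A$ by deleting disjoint pairs $a_i,a_{i+1}$, possibly deleting $a_k$ alone, and replacing each remaining $a_i$ by any element of $D_i$.

Put $\CC^{D_i}=\bigoplus_{x\in D_i}\CC_{-t_x}$. Let $Z_{k+1}$ be a point with trivial line bundle $L_{k+1}$. For $i=k,\dots,1$, let
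\[
Z_i=\PP(\CC^{D_i}\oplus L_{i+1}^{-1})\longrightarrow Z_{i+1}
\]
be the bundle of lines, with tautological subbundle $L_i$. Define representations by $\mathcal V_{k+1}=\mathcal V_{k+2}=\CC$ and $\mathcal V_i=(\CC^{D_i}\otimes\mathcal V_{i+1})\oplus\mathcal V_{i+2}$. By descending induction, $L_i\otimes\dots\otimes L_k$ is a subbundle of the trivial bundle with fiber $\mathcal V_i$. This gives an equivariant morphism $\phi\colon Z_1\to\PP(\mathcal V_1)$.

The weights of $\mathcal V_1$ are the $\mu_{A'}-\lambda$ for the sets $A'$ above, each occurring once. The torus has a dense orbit in $Z_1$, on which all coordinates of $\phi$ are nonzero. After rescaling coordinates, the image of $\phi$ is thus $Y^A$. The torus acts on $Z_1$ through its first $\max A$ factors. These act freely on the dense orbit of $Y^A$, because $\Inv^Q(\mu_A)$ is a basis of their character lattice. So $\phi$ is birational.

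Let $y_i=-c_1^T(L_i)$, so that $y_{k+1}=0$. At a fixed point of $Z_1$, either $y_i=t_x$ with $x\in D_i$, or $y_i=-y_{i+1}$. The image $A'$ of the point is read off starting at $i=1$. In the first case record $x$ and pass to $i+1$. In the second case pass to $i+2$. In this second case the $i$th and $(i+1)$st factors of $H^+(y_1)H^-(y_2)\cdots H^\pm(y_k)$ cancel, or $i=k$ and the last factor is $1$. Comparing values at fixed points gives
\[
\phi^*\ev(f)=\langle f,H^+(y_1)H^-(y_2)\cdots H^\pm(y_k)\rangle.
\]

We integrate this in ordinary cohomology. There $y_i^{d_i}(y_i+y_{i+1})=0$. So pushforward along $Z_i\to Z_{i+1}$ sends $y_i^{d_i+j}$ to $(-y_{i+1})^j$ for $j\geq0$, and kills the lower powers of $y_i$. For a nonempty composition $\beta$, put
\[
H^+_\beta(y)=\sum_{j\ge0}R_{\beta\odot(j)}y^j,\qquad H^-_\beta(y)=\sum_{j\ge0}R_{\beta\cdot(1^j)}y^j,
\]
where both constant terms are $R_\beta$. The product rule gives $R_\beta H^+(y)=H^+_\beta(y)+yH^+_{\beta\cdot(1)}(y)$. A telescoping sum then yields
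\[
H^-_\beta(-y)H^+(y)=H^+_\beta(y),\qquad\text{and hence}\qquad H^+_\beta(-y)H^-(y)=H^-_\beta(y).
\]
The first pushforward turns $H^+(y_1)H^-(y_2)$ into $H^+_{(d_1)}(-y_2)H^-(y_2)=H^-_{(d_1)}(y_2)$. The second turns $H^-_{(d_1)}(y_2)H^+(y_3)$ into $H^+_{(d_1,1^{d_2})}(y_3)$. Continuing in this way, we end with $R_{\alpha_A}$. This proves the claim in type B.

By Fact~\ref{fact:CFl}(3), the varieties $Y^A$ in types B and C have the same fixed points. So their moment polytopes have the same normal fan. By Proposition~\ref{prop:graph}, the character lattice of the dense orbit in type C has index $2$ in that of type B. Hence $Z_1$ maps equivariantly onto $Y^A$ in type C with degree $2$, and with the same effect on fixed points as $\phi$. The integrals are therefore halved.
\end{proof}

\subsection{The three presentations}

\begin{proof}[Proof of Theorem~\ref{main:B}]
In types B and C, the presentations and the duality follow from Lemma~\ref{lem:ev} and Theorem~\ref{thm:dual}, since $\dim Y=n$.

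Next we identify the Schubert classes. Put $q(z)=\sum_jQ_jz^j=\prod_i\frac{1+x_iz}{1-x_iz}$. This series is group-like, and it pairs with each of $H^\pm(y)$ to give $\frac{1+yz}{1-yz}$. Hence in all three types
\begin{equation}\label{eq:chern}
\ev(q(z))(A)\cdot\prod_{i=1}^n(1-t_iz)=\prod_{a\in A}(1+t_az)\prod_{i\in[n]\setminus A}(1-t_iz).
\end{equation}
The right side is the equivariant Chern polynomial at $A$ of the dual tautological bundle $\mathcal S^*$. So $\overline\ev(Q_j)=c_j(\mathcal S^*)$. By \cite{Pra}, the substitution $Q_j\mapsto c_j(\mathcal S^*)$ sends $P_\nu$ to the Schubert class in types B and D, and $Q_\nu$ to the Schubert class in type C. As $H^\bullet(Y)$ is torsion-free, this proves the claim about restrictions. Since \eqref{eq:chern} has degree $n$ in $z$, we also get $\overline\ev(P_{n+1})=\overline\ev(\frac12Q_{n+1})=0$ in type D.

It remains to prove the presentation in type D. Write $Y_{\mathrm D}$ and $Y_{\mathrm B}$ to distinguish the types, and let a superscript $m$ on $\cD$ or $\QSym$ denote the part of degree $m$. By Proposition~\ref{prop:graph}, the cell of $A$ in $Y_{\mathrm D}$ has dimension $\max A$ if $|A|=1$, and $\max A+1$ if $|A|\ge2$. So $H^{2m}(Y_{\mathrm D})$ has rank $1$ for $m\le1$, rank $2^{m-2}$ for $2\le m\le n$, and rank $2^{n-1}-1$ for $m=n+1$. It vanishes for $m>n+1$.

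By \eqref{eq:D}, $\cD^m$ is the annihilator of the elements $R_\beta(R_{(j)}-R_{(1^j)})$ with $j\ge2$ and $|\beta|=m-j$. So it is a direct summand of $\QSym^m$. For $m\le1$ it has rank $1$. For $m\ge2$ there are $2^{m-2}$ such elements, so it has rank at least $2^{m-1}-2^{m-2}=2^{m-2}$.

The divisibility conditions in type D include those in type B. Hence $H_T^\bullet(Y_{\mathrm D})\subseteq H_T^\bullet(Y_{\mathrm B})$, compatibly with $\ev$. For $m\le n$, the composite
\[
\cD^m\xrightarrow{\ \overline\ev\ }H^{2m}(Y_{\mathrm D})\longrightarrow H^{2m}(Y_{\mathrm B})\cong\QSym^m
\]
is the inclusion. The first map is therefore split injective, and by the ranks it is an isomorphism.

For $m=n+1$, apply this result with $n+1$ in place of $n$. By Proposition~\ref{prop:graph}, $Y_{\mathrm D}$ is a closed union of cells in the larger variety. Restriction to it is surjective and commutes with $\overline\ev$. So $\cD^{n+1}$ has rank $2^{n-1}$ and maps onto $H^{2n+2}(Y_{\mathrm D})$, with a kernel of rank one. The kernel contains $P_{n+1}$, in which $x_1^{n+1}$ has coefficient $1$. Thus the kernel is $\ZZ P_{n+1}$.
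\end{proof}

\begin{eg}
The variety $\OG(3;7)$ is a six-dimensional quadric. In it, $Y$ has even Betti numbers $1,1,2,4$. The three-dimensional cells are indexed by $A=\{3\}$, $\{2,3\}$, $\{1,2,3\}$ and $\{1,3\}$, with $\alpha_A=(3)$, $(2,1)$, $(1,2)$ and $(1,1,1)$. The hyperplane class is $F_1$, and $F_1^3=F_3+2F_{21}+2F_{12}+F_{111}$. So the four cell closures have degrees $1,2,2,1$.
\end{eg}

\end{document}
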